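\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title[Randomly initialized block majorization-minimization]{Second-order convergence and complexity of randomly initialized block majorization-minimization on Riemannian manifolds}
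\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Block majorization-minimization on Riemannian manifolds finds an $\eps$-stationary point in $\widetilde O(\eps^{-2})$ iterations, but that point may be a saddle. We consider the algorithm with a random initial point and no injected noise. Suppose that its sweeps are smooth and locally invertible, that the Hessian at approximate stationary points has a spectral gap of size $\gamma$ below zero, and that the saddles lie on $k$ levels of the objective. We prove that, with probability $1-\zeta$, the algorithm reaches an approximate second-order stationary point within $(C/\gamma)^{k}\,O(\eps^{-2}+\log(d/\zeta))$ iterations, where $d$ is the dimension. A lower bound shows that the factor $(\Theta(1)/\gamma)^k\log(d/\zeta)$ is necessary. The result appears to be new even for gradient descent. It uses only deterministic properties of the landscape, and these survive small $C^2$ perturbations. As applications, we obtain global convergence in $O(\log d)$ iterations for fixed-rank matrix sensing under restricted isometry alone, and for the EM algorithm on a symmetric Gaussian mixture with $O(d)$ samples.
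\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many estimation problems ask for a minimizer of a smooth nonconvex function on a product of manifolds,
\begin{equation}\label{eq:problem}
\min\; f(x^{(1)},\dots,x^{(m)}),\qquad x\in\M=\M^{(1)}\times\dots\times\M^{(m)} .
\end{equation}
\emph{Riemannian block majorization-minimization} (RBMM) visits the blocks in turn. At each visit it bounds the objective from above by a surrogate in that block, and minimizes the surrogate. Gradient descent, block proximal methods and the EM algorithm are special cases. Li, Balzano, Needell and Lyu \cite{LBNL} showed that RBMM reaches an $\eps$-stationary point in $\widetilde O(\eps^{-2})$ iterations.

One reason to care about such a bound is that in many models every local minimizer is global. These models also have saddle points, and a first-order bound says nothing about leaving them. In practice one draws the initial point at random and runs the algorithm unchanged. Stable manifold theory shows that such iterates almost never converge to a strict saddle \cite{Lee}, but gives no rate. Du et al.\ \cite{Du} showed that the escape can take exponential time, and asked for classes of functions on which plain gradient descent is efficient. The positive answers we know of treat one model at a time.

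In this paper, we give a general answer. Call $c$ a \emph{saddle value} if $f=c$ at some critical point where the Hessian has a negative eigenvalue. Under a nondegeneracy condition, the exponential cost is governed by the number of saddle values, and the dimension enters only through a logarithm. The following is a special case of Corollary \ref{cor:stiefel}.

\begin{corollary}[Second-order complexity on Stiefel manifolds]\label{cor:preview}
Let $\M$ be a $d$-dimensional product of Stiefel manifolds, and let $f$ be a Morse--Bott function on $\M$ with $k$ saddle values. Run RBMM from a uniformly random point, with smooth surrogates and a large enough proximal term. For $\eta>0$ and $\eps,\zeta\in(0,1)$, with probability at least $1-\zeta$, one of the first
\[
C^{k+1}\big(\eps^{-2}+\log(d/\zeta)\big)
\]
iterates has gradient norm at most $\eps$ and no Hessian eigenvalue below $-\eta$. The constant $C$ depends on $\eta$, $m$, the proximal weights, the range of $f$, and the smoothness and nondegeneracy bounds of Section \ref{sec:applications}. It does not depend on $d$.
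\end{corollary}

The theorem behind this corollary allows all but a few Hessian eigenvalues at a saddle to be close to zero, with either sign. This is what empirical risks in high dimension often look like, and it is the reason the theorem applies to them.

\subsection{Related work}

Almost sure avoidance of strict saddles is proved in \cite{Lee} for gradient, proximal and coordinate methods, in \cite{LZT} for alternating minimization, and in \cite{MB} for iterations that vary with time. These results are asymptotic. Exit times from a single saddle are estimated in \cite{DGB}, under a lower bound on the unstable component of the iterate when it arrives. Proving such a lower bound is the main difficulty in our setting.

General complexity bounds are known for methods that inject noise along the way \cite{Ge,Jin}, including Riemannian \cite{CB,SFF}, two-block \cite{LHW} and trust-region \cite{DJSB} versions. They need no spectral gap and are polynomial in the number of saddles, but they concern a different algorithm.

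For unmodified methods, rates from a random start are known in particular models. Chen, Chi, Fan and Ma \cite{CCFM} treat gradient descent for phase retrieval, Wu and Zhou \cite{WZ} treat EM for a symmetric Gaussian mixture, and Lee and St\"oger \cite{LS} treat alternating least squares for rank-one matrix sensing. These proofs follow the trajectory with the help of auxiliary sequences and use the randomness of the data. Their sample sizes exceed the dimension by logarithmic factors. For matrix sensing under restricted isometry, gradient descent has been analyzed from a very small random start \cite{SS}, where its first phase behaves like a power method. Table \ref{tab:summary} compares these results with ours.

\begin{table}[ht]
\small\centering
\begin{tabular}{lllc}
Method & Randomness & Guarantee & Iterations\\ \hline
RBMM \cite{LBNL} & none & first order & $\widetilde O(\eps^{-2})$\\
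First-order methods \cite{Lee,MB} & start & no strict saddle limit & no rate\\
Perturbed methods \cite{Jin,CB,SFF} & injected noise & second order & $\eps^{-2}\,\mathrm{polylog}(d)$\\
Particular models \cite{CCFM,WZ,LS} & start and data & recovery & model dependent\\
Gradient descent \cite{Du} & start & lower bound & $e^{\Omega(k)}$\\ \hline
RBMM (Thm.\ \ref{thm:main}) & start & second order & $(C/\gamma)^k\,O(\eps^{-2}+\log d)$\\
RBMM (Thm.\ \ref{thm:lower}) & start & lower bound & $(4\gamma)^{-k}\log d$\\ \hline
\end{tabular}
\medskip
\caption{Known and new bounds. Here $k$ counts saddle levels and $\gamma$ is the spectral gap in (A3). Dependence on the failure probability is omitted.}
\label{tab:summary}
\end{table}

\subsection{Our contribution}

\begin{description}
\item[(1)] (Upper bound) We bound the time that randomly initialized RBMM needs to reach a second-order stationary point. When $k$ is bounded, the bound is polynomial in the problem constants and logarithmic in $d$. Surrogates and block orders may change from one sweep to the next. See Theorem \ref{thm:main}.
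\item[(2)] (Lower bound) The joint dependence on $\gamma$, $k$ and $\log(d/\zeta)$ is optimal, up to the constant in the base of the exponential. See Theorem \ref{thm:lower}.
\item[(3)] (Transfer) The bound passes from a population objective to every $C^2$-close objective, so uniform convergence of the empirical landscape is enough to obtain it. See Proposition \ref{prop:transfer} and Corollaries \ref{cor:sensing} and \ref{cor:EM}.
\end{description}

The proof has two parts. First, the Hessian of $f$ defines a cone that every descent method preserves and expands near a saddle. Two orbits whose difference lies in this cone cannot both linger there for long. Second, we pull this statement back to time zero. At scale $e^{-Ct}/\mathrm{poly}(d)$, the first $t$ sweeps act almost affinely. At that scale, the initial points that linger from time $t$ to time $t+n$ form a set that is thin in one direction. Since we use a single direction, we avoid the loss $e^{Ctd}$ that a bound on the density of the $t$th iterate would incur.

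Comparing two orbits near a saddle is an idea of Jin et al.\ \cite{Jin}, who apply it to freshly perturbed points. Cones defined by quadratic forms are classical in hyperbolic dynamics \cite{Lew}. Our descent conditions are those of \cite{ABS}, and our lower bound adapts the chain of saddles in \cite{Du}.

\subsection{Organization}

Section \ref{sec:prelim} fixes notation and states the algorithm. Section \ref{sec:results} contains the assumptions and main results. Section \ref{sec:applications} verifies the assumptions for standard surrogates, and Section \ref{sec:stylized} treats two statistical models. The main theorems are proved in Section \ref{sec:analysis}.

\section{Preliminaries and Algorithm}\label{sec:prelim}

\subsection{Preliminaries on Riemannian geometry}

Throughout, $\M$ is a smooth $d$-dimensional submanifold of $\R^D$ without boundary. It is closed as a subset and carries the induced metric. We write $P_x$ for the orthogonal projection onto $T_x\M$ and $\II$ for the second fundamental form. The norm $\|\cdot\|$ is the Euclidean or Frobenius norm on points, and the operator norm on linear maps of $\R^D$. The set $B(z,\nu)$ consists of the points $y\in\M$ with $\|y-z\|<\nu$.

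We call $\M$ \emph{$L$-regular} if $\|\II(u,v)\|\le L$ for all unit tangent vectors $u,v$, and if any two points with $\|x-y\|\le1/L$ are joined by a geodesic of length at most $2\|x-y\|$. For such points, integration along the geodesic gives
\begin{equation}\label{eq:geom}
\|P_x-P_y\|\le 2L\|x-y\|,\qquad \|(I-P_x)(y-x)\|\le 2L\|x-y\|^2 .
\end{equation}

A compact submanifold is $2$-regular if every point at distance less than one from it has a unique nearest point on it \cite[Props.\ 6.1 and 6.3]{NSW}. The Stiefel manifold $\mathcal V^{n\times p}=\{U:U^TU=I_p\}$ has this property, with nearest point $\Proj(Y)=Y(Y^TY)^{-1/2}$. Hence every product of Stiefel manifolds and Euclidean spaces is $2$-regular, whatever the dimensions.

\subsection{Notations for block Riemannian optimization}

We write $G(x)=\grad f(x)$, and $H(x)$ for the Riemannian Hessian of $f$. We extend $H(x)$ by zero on the normal space, so that Hessians at different points are symmetric maps of the same space $\R^D$. For a $C^1$ map $\Phi_n$ from $\M$ to itself, we similarly put $J_n(x)=D\Phi_n(x)P_x$. The point obtained from $x$ by replacing its $i$th block with $\theta$ is denoted by $x[i\leftarrow\theta]$.

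\subsection{Statement of algorithm}

A function $g(\cdot\,;x)$ on $\M^{(i)}$ is a \emph{majorizing surrogate} for block $i$ at $x$ if $g(\theta;x)\ge f(x[i\leftarrow\theta])$ for all $\theta$, with equality at $\theta=x^{(i)}$. The $n$th sweep of RBMM starts from $x=\theta_n$ and performs
\begin{equation}\label{eq:RBMM}
\textbf{RBMM:}\qquad x^{(i)}\leftarrow\argmin_{\theta\in\M^{(i)}}\,g_n^{(i)}(\theta;x)\qquad\text{once for each block } i .
\end{equation}
Its output is $\theta_{n+1}=\Phi_n(\theta_n)$. The functions $g_n^{(i)}(\cdot\,;\cdot)$ and the order of the blocks may depend on $n$, but are fixed before $\theta_0$ is drawn. Random choices that are independent of $\theta_0$ are covered by conditioning.

\section{Statement of results}\label{sec:results}

\subsection{Optimality and complexity measures}

A point $x$ is \emph{$(\eps,\eta)$-second-order stationary} if $\|G(x)\|\le\eps$ and $\lmin(H(x))\ge-\eta$. Our complexity measure is the hitting time
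\[
\tau=\inf\{n\ge0:\ \theta_n\text{ is $(\eps,\eta)$-second-order stationary}\}.
\]
The initial point is \emph{$\rho$-diffuse} if it has a density $\varphi$ with respect to Riemannian volume such that
\begin{equation}\label{eq:diffuse}
\int_\M\ \sup_{B(z,1/\rho)}\varphi\ dz\le\rho .
\end{equation}
This property is preserved when $\rho$ increases. The integral equals one for the uniform law on a compact manifold. It is at most $e$ for the uniform law on a Euclidean ball of radius $a$ if $\rho\ge d/a$, and also for the product of these two laws. In particular, a single small perturbation of any deterministic initial point in $\R^d$ is diffuse.

\subsection{Statement of results}

The assumptions involve parameters
\begin{equation}\label{eq:parameters}
L\ge2,\qquad 0<\gamma\le1,\qquad 0<r\le\eta,\qquad 0<\eps\le\eps_0\le\eta r,\qquad \rho\ge\max\{d,1/r\}.
\end{equation}
The parameter $\rho$ will enter only through its logarithm, so it may be polynomially large in $d$.

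\smallskip
\noindent\textbf{(A0)} (Manifold and initialization) $\M$ is $L$-regular. There is a Borel set $\Omega\subseteq\M$ with $\Phi_n(\Omega)\subseteq\Omega$ for all $n$ and $\sup_\Omega f-\inf_\Omega f\le\Delta$. The point $\theta_0$ lies in $\Omega$ and is $\rho$-diffuse.

\smallskip
The next two conditions are required for all $n$, all $x\in\Omega$ and all $y\in\M$ with $\|y-x\|\le r$.

\smallskip
\noindent\textbf{(A1)} (Descent) We have
\[
f(\Phi_n(y))\le f(y)-L^{-1}\|\Phi_n(y)-y\|^2,\qquad \|G(y)\|\le L\|\Phi_n(y)-y\| .
\]

\noindent\textbf{(A2)} (Smoothness and invertibility) Near $y$, the function $f$ is $C^2$ and the map $\Phi_n$ is $C^1$. Moreover,
\begin{gather*}
\|H(y)\|\le L,\qquad L^{-1}\|v\|\le\|J_n(y)v\|\le L\|v\|\quad\text{for }v\in T_y\M,\\
\|H(y)-H(x)\|\le\eta,\qquad \|J_n(y)-J_n(x)\|\le\min\{\eta,\ \rho\|y-x\|\}.
\end{gather*}

The last assumption concerns only the objective.

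\smallskip
\noindent\textbf{(A3)} (Landscape)
\begin{enumerate}
\item[(i)] If $x\in\Omega$ and $\|G(x)\|\le\eps_0$, then $H(x)$ has no eigenvalue in $(-\gamma,-\eta)$.
\item[(ii)] The set $\{f(x):x\in\Omega,\ \|G(x)\|\le\eps,\ \lmin(H(x))\le-\gamma\}$ is covered by $k$ intervals of length $\eps_0^2/L^3$.
\end{enumerate}

Part (ii) only defines the number $k$ of \emph{saddle levels}. It always holds with some $k\le1+L^3\Delta/\eps_0^2$, and it remains true when $\eps$ decreases. There is no restriction on the number of saddles at each level or on their indices.

\begin{theorem}[Second-order complexity from a random start]\label{thm:main}
There is an absolute constant $C_0$ with the following property. Assume \textup{(A0)--(A3)} with $\eta\le\eta_0:=(\gamma/L)^{C_0}$. Then for every $\zeta\in(0,1)$, with probability at least $1-\zeta$,
\begin{equation}\label{eq:main}
\tau\le\Big(\frac{65L^3\log L}{\gamma}\Big)^{k}\Big(\frac{L^3\Delta}{\eps^2}+\log\frac\rho\zeta\Big).
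\end{equation}
\end{theorem}

The term $L^3\Delta/\eps^2$ is the usual first-order complexity. Thus second-order stationarity costs one additive logarithm, and one dimension-free factor for each saddle level. Both costs are necessary, and they do multiply.

\begin{theorem}[Lower bound]\label{thm:lower}
There are absolute constants $L$ and $\alpha$ with the following property. For all $\gamma\in(0,1/8]$ and $d\ge k\ge1$, there is a smooth $f:\R^d\to\R$ such that gradient descent with step size $\alpha$, started uniformly in the ball of radius $1/10$, satisfies \textup{(A0)--(A3)} with $\eta=\eta_0$, $\Delta=4k$ and $k$ saddle levels. The parameters $1/r$, $1/\eps_0$, $1/\eps$ and $\rho/d$ are bounded by a fixed power of $1/\gamma$. For every $\zeta\in(0,1/2]$, with probability at least $\zeta$,
\[
\tau\ge(4\gamma)^{-k}\log(d/\zeta).
\]
\end{theorem}

\begin{remark}[Scope]
Theorem \ref{thm:main} makes no claim for landscapes that violate (A3)(i). The invertibility in (A2) generally fails for exact block minimization without a proximal term, and for constraint sets with boundary. These cases are included in the first-order convergence theory of \cite{LBNL} but not here.
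\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Gradient descent}\label{sec:GD}

Let $\M=\R^d$, and suppose that $\nabla^2f$ is bounded by $B$ and is $B$-Lipschitz. Gradient descent with step size $\alpha<1/B$ is RBMM with one block and a quadratic surrogate. It satisfies
\[
f(\Phi(y))\le f(y)-\tfrac1{2\alpha}\|\Phi(y)-y\|^2,\qquad \alpha\|\nabla f(y)\|=\|\Phi(y)-y\|,\qquad J=I-\alpha\nabla^2f .
\]
Hence (A1) and (A2) hold with $L=L(\alpha,B)$ and $r=\eta/L$.

\subsection{Regularized surrogates on Euclidean and Stiefel manifolds}

Let each $\M^{(i)}$ be a Euclidean space or a Stiefel manifold, and let $\Omega=\{x\in\M:f(x)\le\inf_\M f+\Delta\}$. Consider surrogates of the form
\begin{equation}\label{eq:surrogate}
g_n^{(i)}(\theta;x)=\ell_n^{(i)}(\theta;x)+\frac{\lambda_n^{(i)}}2\|\theta-x^{(i)}\|^2 .
\end{equation}
This family includes block proximal updates, block prox-linear updates, and the regularized linear surrogates on Stiefel manifolds considered in \cite{LBNL}.

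\begin{prop}[Regularized surrogates]\label{prop:RBMM}
Suppose that $f$ and the functions $\ell_n^{(i)}$ are $C^3$ on the ambient spaces. Suppose that their derivatives of orders one to three are bounded by $B$ where $\dist(x,\Omega)<2$ and $\|\theta-x^{(i)}\|<1$, and that $\ell_n^{(i)}(\cdot\,;x)$ is a majorizing surrogate at each such $x\in\M$. Then there is $\lambda_0=\lambda_0(B,\Delta,m)$ with the following property. If all weights $\lambda_n^{(i)}$ lie in $[\lambda_0,\lambda_1]$, then $\Phi_n(\Omega)\subseteq\Omega$, and \textup{(A1)--(A2)} hold for every $\eta\le1/2$ with $L=L(B,\Delta,m,\lambda_1)$ and $r=\eta/L$.
\end{prop}

\begin{proof}
We first record some properties of $\Proj$ on a Stiefel manifold; they are trivial on Euclidean factors. Within distance $1/2$ of the manifold, singular values lie in $[1/2,3/2]$. The identity $S^{-1/2}=\frac2\pi\int_0^\infty(S+t^2I)^{-1}dt$ then bounds the first two derivatives of $\Proj$ by absolute constants. On the manifold, $D\Proj(U)=P_U$, where $P_UZ=Z-U(U^TZ+Z^TU)/2$. Normal vectors at $U$ have the form $US$ with $S$ symmetric, so $\Proj(U+v)=U$ for normal $v$ with $\|v\|<1$.

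Consider one block update from a point $x\in\M$ with $\dist(x,\Omega)\le1$ and $f(x)\le\inf_\M f+\Delta+B$. Drop the indices on $\ell$ and $\lambda$. The surrogate is coercive, and any minimizer $\theta$ satisfies
\begin{equation}\label{eq:blockdescent}
f(x[i\leftarrow\theta])+\tfrac\lambda2\|\theta-x^{(i)}\|^2\le f(x).
\end{equation}
For large $\lambda_0$, this gives $\|\theta-x^{(i)}\|\le1/(4m)$. A sweep that starts within $1/4$ of $\Omega$ therefore stays in the region just described. Summing \eqref{eq:blockdescent} over the blocks proves the invariance of $\Omega$ and the first inequality in (A1).

The vector $\nabla_\theta\ell(\theta;x)+\lambda(\theta-x^{(i)})$ is normal at $\theta$. Since $\ell(\cdot\,;x)$ touches the marginal objective at $x^{(i)}$, their Riemannian gradients agree there. Hence the $i$th block of $G(x)$ has norm at most $(CB+\lambda)\|\theta-x^{(i)}\|$, with $C$ absolute. As $G$ is $CB$-Lipschitz, summing over the blocks gives the second inequality in (A1).

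The same normality gives
\[
\theta=\Psi(\theta,x):=\Proj\big(x^{(i)}-\lambda^{-1}\nabla_\theta\ell(\theta;x)\big).
\]
The map $\Psi$ has bounded first and second derivatives, and $\|\partial_\theta\Psi\|\le CB/\lambda\le1/2$. So the minimizer is unique and is a $C^2$ function of $x$. Its derivative $(I-\partial_\theta\Psi)^{-1}\partial_x\Psi$ is locally Lipschitz, with a constant depending only on $B$. This derivative sends a tangent vector $v$ to $v^{(i)}+O(B/\lambda)\|v\|$. For large $\lambda_0$, the derivative of a whole sweep thus changes lengths by a factor between $1/2$ and $2$, and $J_n$ is locally Lipschitz. Finally, $H=P\,D(P\nabla f)\,P$ is bounded by $CB$ and is $CB$-Lipschitz, by the polynomial formula for $P$. This proves (A2).
\end{proof}

\subsection{Perturbations of a reference landscape}

We now give a convenient way to check (A3).

\begin{definition}\label{def:reference}
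Let $f_0$ have gradient $G_0$ and Hessian $H_0$. Let $\omega$ be a nondecreasing function with $\omega(t)\to0$ as $t\to0$. We call $f_0$ a \emph{reference landscape} on $\Omega$, with data $(\gamma,k,\omega)$, if the following hold.
\begin{enumerate}
\item[(a)] For each $x\in\Omega$ there is a critical point $x'$ of $f_0$ such that $\|x-x'\|$, $|f_0(x)-f_0(x')|$ and $\|H_0(x)-H_0(x')\|$ are all at most $\omega(\|G_0(x)\|)$.
\item[(b)] At critical points, $H_0$ has no eigenvalue in $(-2\gamma,0)$. There are at most $k$ saddle values.
\end{enumerate}
\end{definition}

A Morse--Bott function on a compact manifold is a reference landscape. Indeed, its critical set has finitely many components, each compact, on which the value and the nullity of the Hessian are constant. Property (a) follows from compactness.

\begin{prop}[Transfer principle]\label{prop:transfer}
Let $f_0$ be a reference landscape, and fix $L$, $r\le\eta<\gamma$ and $\xi_0>0$. There are $\eps\le\eps_0\le\eta r$ and $\delta>0$, depending only on $L,r,\eta,\xi_0$ and $\omega$, with the following property. If the values, gradients and Hessians of $f$ and $f_0$ differ by at most $\delta$ on $\Omega$, then $f$ satisfies \textup{(A3)} with $k$ levels. Moreover, every $(\eps,\eta)$-second-order stationary point of $f$ in $\Omega$ is within $\xi_0$ of a critical point of $f_0$ at which $H_0\succeq0$.
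\end{prop}

\begin{proof}
Choose $\eps_0\le\eta r$ with $\omega(2\eps_0)\le\min\{\eta/2,\xi_0\}$. Then choose $\eps=\delta\le\min\{\eps_0,\eta/2\}$ with $2(\omega(2\eps)+\delta)\le\eps_0^2/L^3$. If $\|G(x)\|\le\eps_0$, the point $x'$ in (a) satisfies $\|H(x)-H_0(x')\|\le\eta$. By Weyl's inequality, every eigenvalue of $H(x)$ is at most $-\gamma$ or at least $-\eta$, and the first case occurs exactly when $H_0(x')$ has a negative eigenvalue. If $\|G(x)\|\le\eps$, then also $|f(x)-f_0(x')|\le\omega(2\eps)+\delta$. All claims follow.
\end{proof}

\begin{corollary}[Complexity on Euclidean and Stiefel manifolds]\label{cor:stiefel}
In the setting of Proposition \ref{prop:RBMM}, let $f$ be a reference landscape on $\Omega$ with data $(\gamma,k,\omega)$, and let $\theta_0\in\Omega$ be $\rho_0$-diffuse. For each $\eta>0$ there is $C=C(B,\Delta,m,\lambda_1,\gamma,\omega,\eta)$ such that, for all $\eps,\zeta\in(0,1)$,
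\[
\tau\le C^{k+1}\big(\eps^{-2}+\log(d\rho_0/\zeta)\big)\quad\text{with probability at least }1-\zeta .
\]
\end{corollary}

\begin{proof}
Decreasing $\eta$ or $\eps$ can only increase $\tau$. So we may assume $\eta\le\eta_0$, and that $\eps$ is at most the value given by Proposition \ref{prop:transfer} for $f_0=f$. Apply Theorem \ref{thm:main} with $\rho=\max\{d,\rho_0,L/\eta\}$.
\end{proof}

\section{Stylized Applications}\label{sec:stylized}

\subsection{Low-rank matrix sensing}

Let $X\in\R^{n_1\times n_2}$ have rank $p$ and nonzero singular values $\sigma_1\ge\dots\ge\sigma_p$. We observe $\mathcal A(X)$, where the linear map $\mathcal A$ has the restricted isometry property
\begin{equation}\label{eq:RIP}
(1-\delta)\|Y\|^2\le\|\mathcal A(Y)\|^2\le(1+\delta)\|Y\|^2\qquad\text{whenever }\operatorname{rank}Y\le4p .
\end{equation}
Gaussian maps with $O(\delta^{-2}p(n_1+n_2))$ measurements satisfy \eqref{eq:RIP} with high probability \cite{CP}. We minimize
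\[
f(U,V)=\tfrac12\|\mathcal A(UV^T-X)\|^2,\qquad U\in\mathcal V^{n_1\times p},\quad V\in\R^{n_2\times p},
\]
by either of two versions of RBMM. The first is proximal alternating least squares, which is \eqref{eq:surrogate} with $\ell=f$ and weight $\lambda$. The second is the alternating prox-linear update
\[
U\leftarrow\Proj\big(U-\lambda^{-1}\nabla_Uf(U,V)\big),\qquad V\leftarrow V-\lambda^{-1}\nabla_Vf(U,V).
\]
We draw $U_0$ uniformly from the Stiefel manifold and, independently, $V_0$ uniformly from the unit ball.

\beg{corollary}[Global complexity for matrix sensing]\label{cor:sensing}
There is $\lambda_0$, depending only on $\sigma_1,\dots,\sigma_p$, such that the following holds for each $\lambda\ge\lambda_0$. There are $\delta_0,C>0$, depending only on $\lambda$ and $\sigma_1,\dots,\sigma_p$, such that if \eqref{eq:RIP} holds with $\delta\le\delta_0$ and $\zeta,\xi\in(0,1/2]$, then with probability at least $1-\zeta$,
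\[
\|U_nV_n^T-X\|\le\xi\qquad\text{for all }n\ge C\log\frac{n_1+n_2}{\zeta\xi}.
\]
\end{corollary}

No spectral initialization, small initialization or fresh samples are used. The result is meant for fixed rank, since the proof bounds $k$ only by $2^p-1$.

\begin{proof}
Constants below depend only on the singular values and, once it is chosen, on $\lambda$. Assume $\delta\le1/2$. Put $R=UV^T-X$, $f_0=\frac12\|R\|^2$ and $\Delta=(1+\|X\|)^2$. The set $\Omega=\{f\le\Delta\}$ contains $\theta_0$, and $\|V\|\le3\sqrt\Delta$ on it.

\emph{Step 1: smoothness.} By polarization, $|\langle\mathcal AY,\mathcal AZ\rangle-\langle Y,Z\rangle|\le\delta\|Y\|\|Z\|$ when $Y$ and $Z$ have rank at most $2p$. The matrix $R$ and all its directional derivatives have rank at most $2p$. So on bounded sets, the derivatives of $f-f_0$ of orders zero to four are at most $C\delta$, and
\begin{equation}\label{eq:gradRIP}
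\|G-G_0\|\le C\delta\|R\| .
\end{equation}
Since $f$ is quadratic in each block, its linearization in a block plus $C\|\theta-x^{(i)}\|^2$ is a majorizing surrogate near $\Omega$. Hence Proposition \ref{prop:RBMM} applies to both algorithms.

\emph{Step 2: $f_0$ is a reference landscape.} Put $\Sigma=XX^T$, and let $b$ be the smallest gap between distinct numbers among $0,\sigma_1^2,\dots,\sigma_p^2$. On $\M$,
\[
f_0=\tfrac12\|V-X^TU\|^2+\tfrac12\|X\|^2-\tfrac12\tr(U^T\Sigma U).
\]
The critical points are the pairs for which $V=X^TU$ and the span of $U$ is invariant under $\Sigma$. There, the Hessian of the last term has eigenvalues $0$ and $\mu-\mu'$, where $\mu$ and $\mu'$ are eigenvalues of $\Sigma$ on that span and on its orthogonal complement. The substitution $W=V-X^TU$ and its inverse have derivatives of norm at most $1+\sigma_1$. By the min-max principle, all nonzero eigenvalues of $H_0$ therefore have modulus at least $\min\{1,b\}/(1+\sigma_1)^2=:2\gamma$.

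If the span of $U$ is the range of $X$, then $f_0=0$. Otherwise the span contains a null vector of $\Sigma$ and its complement contains an eigenvector with positive eigenvalue, so $H_0$ has a negative eigenvalue. Each saddle value is half a nonempty partial sum of the $\sigma_j^2$.

Now let $x=(U,V)\in\Omega$, $t=\|G_0(x)\|$ and $\Pi=UU^T$. Both $V-X^TU$ and $(I-\Pi)XV$ have norm at most $t$. Hence $\Pi\Sigma-\Sigma\Pi$ has Frobenius norm at most $Ct$. Deleting the blocks of $\Pi$ between different eigenspaces of $\Sigma$ changes it by at most $Ct/b$. Rounding the eigenvalues of the result to $0$ or $1$ gives a projection $\Pi'$ that commutes with $\Sigma$ and is within $Ct$ of $\Pi$. For small $t$ it has rank $p$. Then $U'=\Proj(\Pi'U)$ and $V'=X^TU'$ form a critical point $x'$ with
\begin{equation}\label{eq:errorbound}
\|x-x'\|\le C\|G_0(x)\| .
\end{equation}
For larger $t$, such a point exists because $\Omega$ is bounded. So Definition \ref{def:reference} holds with $\omega(t)=Ct$.

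\emph{Step 3: conclusion.} Let $c_0>0$ be small, and suppose $f(x)\le c_0$. Then $\|G_0(x)\|\le C\sqrt{c_0}$, so the point $x'$ in \eqref{eq:errorbound} has $f_0(x')<\sigma_p^2/2$ and is a global minimizer. By \eqref{eq:gradRIP} and \eqref{eq:errorbound},
\[
\|R\|\le C\|G_0\|\le C\|G\|+C\delta\|R\| .
\]
For small $\delta$ this gives $f\le C\|G\|^2$. By (A1), each sweep from such a point reduces $f$ by a constant factor.

Choose $\xi_0$ so that $f\le c_0$ within distance $\xi_0$ of the global minimizers of $f_0$. For small $\delta_0$, Proposition \ref{prop:transfer} and Theorem \ref{thm:main} show that $f(\theta_n)\le c_0$ for some $n\le C\log((n_1+n_2)/\zeta)$, with probability at least $1-\zeta$. Since $\|R\|^2\le4f$, the corollary follows.
\end{proof}

\subsection{EM for a symmetric Gaussian mixture}

Let $y_1,\dots,y_N$ be independent samples from $\frac12\mathcal N(\theta_*,I_d)+\frac12\mathcal N(-\theta_*,I_d)$, and put $s=\|\theta_*\|>0$. Up to a constant, the negative log-likelihood and the EM update are
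\[
f(x)=\tfrac12\|x\|^2-\frac1N\sum_{i=1}^N\log\cosh\langle y_i,x\rangle,\qquad \Phi(x)=\frac1N\sum_{i=1}^N y_i\tanh\langle y_i,x\rangle .
\]

\begin{corollary}[Global complexity of EM]\label{cor:EM}
There are $C,c>0$, depending only on $s$, with the following property. Let $N\ge Cd$ and $\zeta,\xi\in(0,1/2]$, and draw $\theta_0$ uniformly from the unit ball. With probability at least $1-\zeta-Ce^{-cN}$, the likelihood has exactly two maximizers $\pm\hat\theta$, and
\[
\min_\pm\|\theta_n\mp\hat\theta\|\le\xi\qquad\text{for all }n\ge C\log\frac d{\zeta\xi}.
\]
\end{corollary}

Wu and Zhou \cite{WZ} require $N\gtrsim d\log^3d$. Their result also covers vanishing separation $s$, which ours does not.

\begin{proof}
Let $f_0=\mathbb Ef$. We have $H=I-J$, where
\[
J(x)=\frac1N\sum_{i=1}^N y_iy_i^T\sech^2\langle y_i,x\rangle,\qquad J_0=\mathbb EJ .
\]
Put $R=\sqrt{2+s^2}$, and let $\Omega$ be the closed ball of radius $R$.

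Population EM converges to one of $0$, $\theta_*$, $-\theta_*$ from every start \cite{XHM}. So these are the only critical points of $f_0$. We have $H_0(0)=-\theta_*\theta_*^T$, while $H_0(\pm\theta_*)$ is the Fisher information and is positive definite. By rotation invariance, $f_0(x)$, $\|G_0(x)\|$ and the set of eigenvalues of $H_0(x)$ can be computed in dimension at most three. By compactness, $f_0$ is a reference landscape on $\Omega$ with $k=1$ and data depending only on $s$. For the same reason, $cI\preceq J_0\preceq CI$ on the ball of radius $R+1$. Also $J_0$ is $C$-Lipschitz.

Fix a small $\delta=\delta(s)$. We work on the event of Lemma \ref{lem:uniform} that $\|J-J_0\|\le\delta$ on the ball of radius $R+1$. Since $f-f_0$ and its gradient vanish at zero, they are at most $C\delta$ on $\Omega$. We have $\|\Phi(x)\|\le\|J(0)\|^{1/2}\le R$, so $\Omega$ is invariant. Condition (A1) holds because $\Phi(x)=x-\nabla f(x)$ and $H\preceq I$. Condition (A2), apart from its Lipschitz bound, follows from the bounds on $J_0$ for small $r$ and $\delta$. The Lipschitz constant of $J$ is at most $N^{-1}\sum_i\|y_i\|^3$. By Markov's inequality, we may therefore take $\rho=Cd^{3/2}/\zeta$ outside an event of probability $\zeta/2$.

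Choose $\xi_0,c_1>0$ so that $J_0\preceq(1-2c_1)I$ on the closed balls of radius $\xi_0$ around $\pm\theta_*$. For small $\delta$, the map $\Phi$ is a $(1-c_1)$-contraction of each of these balls into itself, with fixed points $\pm\hat\theta$. By Proposition \ref{prop:transfer}, every $(\eps,\eta)$-second-order stationary point in $\Omega$ lies in one of the two balls. This includes every global minimizer of $f$, since such a point is fixed by $\Phi$. By Theorem \ref{thm:main}, the iterates enter one of the balls within $C\log(d/\zeta)$ steps, outside an event of probability $\zeta/2$.
\end{proof}

\section{Convergence analysis}\label{sec:analysis}

In Sections \ref{sec:pre}--\ref{sec:complexity} we assume (A0)--(A3). Constants in $O(\cdot)$ are bounded by a fixed power of $L$. Put
\[
\beta=\frac\gamma{32L^4},\qquad\kappa=\frac\gamma{2L^3}.
\]
We will finitely often require $\eta$ to be smaller than a fixed power of $\gamma/L$. These requirements determine $C_0$.

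\subsection{Preliminary analysis}\label{sec:pre}

\begin{lemma}[Expansions along chords]\label{lem:taylor}
Let $x\in\Omega$, $y\in\M$ and $v=y-x$, with $\|v\|\le r/2$. Then
\begin{equation}\label{eq:taylorPhi}
\begin{gathered}
\|\Phi_n(y)-\Phi_n(x)\|\le2L\|v\|,\\
\|\Phi_n(y)-\Phi_n(x)-J_n(x)v\|\le\min\{2\eta,\,4\rho\|v\|\}\,\|v\| .
\end{gathered}
\end{equation}
If also $\|G(x)\|\le\eps_0$, then
\begin{align}
G(y)&=G(x)+H(x)v+O(\eta\|v\|),\label{eq:taylorG}\\
f(y)&=f(x)+\langle G(x),v\rangle+\tfrac12\langle v,H(x)v\rangle+O(\eta\|v\|^2).\label{eq:taylorf}
\end{align}
\end{lemma}

\begin{proof}
Let $c$ be a unit-speed geodesic from $x$ to $y$ of length at most $2\|v\|\le r$. Then $\int\dot c=v$ and $\Phi_n(y)-\Phi_n(x)=\int J_n(c)\dot c$. So (A2) gives \eqref{eq:taylorPhi}.

Along $c$ we have $\|G\|\le\eps_0+Lr=O(\eta)$. Hence
\[
\tfrac{d}{dt}G(c)=H(c)\dot c+\II(\dot c,G(c))=H(x)\dot c+O(\eta).
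\]
Integrating gives $G(c)=G(x)+H(x)(c-x)+O(\eta\|v\|)$, which includes \eqref{eq:taylorG}. Substituting this into $f(y)-f(x)=\int\langle G(c),\dot c\rangle$ and using the symmetry of $H(x)$ gives \eqref{eq:taylorf}.
\end{proof}

Call $x\in\Omega$ \emph{slow at time $n$} if $\|\Phi_n(x)-x\|\le\eps_0/L$. By (A1), such a point has $\|G(x)\|\le\eps_0$. At slow points, the two descent inequalities pass to the derivative of the sweep.

\begin{lemma}[Linearized descent]\label{lem:linear}
Let $x$ be slow at time $n$, and write $H=H(x)$ and $J=J_n(x)$. For every unit vector $v\in T_x\M$,
\[
\langle Jv,HJv\rangle\le\langle v,Hv\rangle-\tfrac2L\|Jv-v\|^2+O(\eta),\qquad\|Hv\|\le L\|Jv-v\|+O(\eta).
\]
\end{lemma}

\begin{proof}
Put $a=r/(10L)$ and $y=\operatorname{Exp}_x(av)$. Since $\eps_0\le\eta r$, both $\|G(x)\|$ and $\|\Phi_n(x)-x\|$ are $O(\eta a)$. Both $y$ and $\Phi_n(y)$ lie within $r/2$ of $x$. The bound on $\II$ and Lemma \ref{lem:taylor} give
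\[
y-x=a(v+O(\eta)),\qquad\Phi_n(y)-x=a(Jv+O(\eta)),\qquad G(y)=a(Hv+O(\eta)).
\]
They also give
\[
f(y)-f(x)=\tfrac{a^2}2\big(\langle v,Hv\rangle+O(\eta)\big),\qquad f(\Phi_n(y))-f(x)=\tfrac{a^2}2\big(\langle Jv,HJv\rangle+O(\eta)\big).
\]
Substitute these expressions into (A1) at $y$.
\end{proof}

\subsection{An expanding cone near saddles}

Let $\mathcal S_n$ be the set of points that are slow at time $n$ and satisfy $\lmin(H(x))\le-\gamma$. Define
\[
q_x(v)=-\langle v,H(x)v\rangle,\qquad\mathcal C_x=\{v\in\R^D:\ q_x(v)\ge\beta\|v\|^2\}.
\]
The cone $\mathcal C_x$ depends only on $f$. For this reason the sweeps need not be self-adjoint, and may vary with time.

\begin{lemma}[Cone invariance]\label{lem:cone}
Let $x\in\mathcal S_n$ and $y\in\M$. Suppose that $v=y-x$ lies in $\mathcal C_x$ and that $\|v\|\le r/2$. Then $w=\Phi_n(y)-\Phi_n(x)$ lies in $\mathcal C_{\Phi_n(x)}$, and
\[
q_{\Phi_n(x)}(w)\ge(1+\kappa)\,q_x(v).
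\]
\end{lemma}

\begin{proof}
We may assume $v\ne0$. Divide $v$ and $w$ by $\|v\|$. Put $q=q_x(v)\ge\beta$, $q'=q_{\Phi_n(x)}(w)$ and $\sigma=\|w-v\|\le2L+1$. By \eqref{eq:geom} and \eqref{eq:taylorPhi}, we have $v=P_xv+O(\eta)$ and $w=J_n(x)v+O(\eta)$. By (A2), $\|H(\Phi_n(x))-H(x)\|\le\eta$. Lemma \ref{lem:linear} therefore gives
\begin{equation}\label{eq:cone1}
q'\ge q+\frac{2\sigma^2}L-O(\eta),\qquad\|H(x)v\|\le L\sigma+O(\eta).
\end{equation}

By (A3)(i), every eigenvalue $\lambda$ of $H(x)$ satisfies $-\lambda\le\lambda^2/\gamma+\eta$. Hence
\[
\gamma q\le\|H(x)v\|^2+\eta\le L^2\sigma^2+O(\eta).
\]
For small $\eta$, it follows that
\begin{equation}\label{eq:cone2}
\sigma^2\ge\frac{\gamma q}{2L^2}\ge\frac{\gamma\beta}{2L^2}=(4L\beta)^2 .
\end{equation}
In particular, the error in the first inequality of \eqref{eq:cone1} is at most $\sigma^2/L$. Thus $q'\ge q+\sigma^2/L\ge(1+\kappa)q$.

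Finally, \eqref{eq:cone2} gives $\sigma^2/(2L)\ge2\beta\sigma$, and $\sigma^2/(2L)\ge\beta\sigma^2$. Hence $q'\ge\beta(1+\sigma)^2\ge\beta\|w\|^2$.
\end{proof}

\begin{prop}[Two lingering orbits]\label{prop:two}
Let $(x_j)$ and $(y_j)$ be orbits of the sweeps, with $x_j,y_j\in\mathcal S_j$ for $t\le j\le t+n$. Put $v_j=y_j-x_j$. If $v_t\in\mathcal C_{x_t}$ and $\|v_t\|\le r/2$, then
\[
\|v_t\|\le\tfrac12(1+\kappa)^{-n/2}.
\]
\end{prop}

\begin{proof}
We show by induction that $v_j\in\mathcal C_{x_j}$ and $\|v_j\|\le r/2$ for $t\le j\le t+n$. Suppose this holds for some $j<t+n$. Then $\|H(x_j)v_j\|\ge\beta\|v_j\|$, so \eqref{eq:taylorG} gives
\[
2\eps_0\ge\|G(y_j)-G(x_j)\|\ge\tfrac\beta2\|v_j\| .
\]
Both points are slow. Therefore $\|v_{j+1}\|\le4\eps_0/\beta+2\eps_0/L\le r/2$, using $\eps_0\le\eta r$. Lemma \ref{lem:cone} gives $v_{j+1}\in\mathcal C_{x_{j+1}}$, which completes the induction. The same lemma gives
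\[
(1+\kappa)^n\beta\|v_t\|^2\le q_{x_{t+n}}(v_{t+n})\le Lr^2/4 .
\]
Since $r^2\le\eta^2\le\beta/L$, the claim follows.
\end{proof}

\subsection{The probability of lingering}

Let $\mu$ be the law of $\theta_0$. The next lemma bounds the measure of a set that is locally thin in one direction. Its proof averages over all balls, because a covering by balls could cost a factor exponential in $d$.

\begin{lemma}[Thin sets]\label{lem:thin}
Let $0<\nu\le\min\{1/\rho,1/(12Ld)\}$, and let $E\subseteq\M$ be a Borel set. Suppose that for each $x\in E$ there is a unit vector $e\in T_x\M$ with the following property: if $y,y'\in E\cap B(x,2\nu)$ and $y'-y=a(e+\xi)$ with $a\in\R$ and $\|\xi\|\le16L\nu$, then $|a|\le h$. Then
\[
\mu(E)\le4\rho\sqrt d\,h/\nu .
\]
\end{lemma}

\begin{proof}
Fix $z\in\M$, and consider the map $\psi(y)=P_z(y-z)$ on $B(z,\nu)$. By \eqref{eq:geom}, all $y,y'$ in this ball satisfy
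\begin{equation}\label{eq:chord}
\|(I-P_z)(y'-y)\|\le6L\nu\|y'-y\|\le\tfrac12\|y'-y\| .
\end{equation}
So $\psi$ is injective. Its singular values lie in $[1-2L\nu,1]$, so its Jacobian lies in $[1/2,1]$. Points at distance $\nu$ from $z$ project to vectors of length at least $(1-2L\nu)\nu$. The image of $\psi$ is therefore open and relatively closed in the tangent ball of this radius, and so contains it. Writing $b_d$ for the volume of the unit ball of $\R^d$, we obtain
\begin{equation}\label{eq:ballvol}
\vol B(z,\nu)\ge\tfrac12b_d\nu^d .
\end{equation}

Suppose that $E\cap B(z,\nu)$ contains a point $x$. Take its vector $e$, and put $e'=P_ze/\|P_ze\|$. Then $\|e'-e\|\le4L\nu$. If $y,y'\in E\cap B(z,\nu)$ and $\psi(y')-\psi(y)=ae'$, then \eqref{eq:chord} gives $y'-y=a(e+\xi)$ with $\|\xi\|\le16L\nu$. Thus every line parallel to $e'$ meets $\psi(E\cap B(z,\nu))$ in a set of diameter at most $h$. By Fubini's theorem,
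\[
\vol(E\cap B(z,\nu))\le2h\,b_{d-1}\nu^{d-1}.
\]
This bound is trivial if the intersection is empty, so it holds for all $z$. Integrate over $z$, using \eqref{eq:ballvol} and \eqref{eq:diffuse}:
\[
\tfrac12b_d\nu^d\,\mu(E)\le\int_E\vol B(x,\nu)\,d\mu(x)=\int_\M\mu(E\cap B(z,\nu))\,dz\le2\rho h\,b_{d-1}\nu^{d-1}.
\]
The lemma follows because $b_{d-1}/b_d\le\sqrt d$.
\end{proof}

\begin{prop}[Lingering estimate]\label{prop:linger}
For integers $t,n\ge0$, let $E_{t,n}$ be the set of initial points in $\Omega$ whose orbit lies in $\mathcal S_j$ at every time $j$ with $t\le j\le t+n$. Then
\[
\mu(E_{t,n})\le\rho^4(4L^4)^t(1+\kappa)^{-n/2}.
\]
\end{prop}

\begin{proof}
We verify the hypothesis of Lemma \ref{lem:thin} with
\[
\nu=\rho^{-2}(4L^3)^{-t},\qquad h=L^t(1+\kappa)^{-n/2}.
\]
This $\nu$ is admissible because $\rho\ge d$ and $\rho\ge1/\eta$.

Fix $x\in E_{t,n}$, with orbit $(x_j)$. Put $F=J_{t-1}(x_{t-1})\cdots J_0(x_0)$, with $F=I$ if $t=0$. By (A2), $F$ maps $T_x\M$ bijectively onto $T_{x_t}\M$ and shrinks no tangent vector by more than $L^{t}$. Let $u$ be a unit eigenvector of $H(x_t)$ with eigenvalue at most $-\gamma$. Choose the unit vector $e\in T_x\M$ so that
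\[
Fe=\sigma u,\qquad\sigma\ge L^{-t}.
\]

Let $y,y'\in E_{t,n}\cap B(x,2\nu)$ satisfy $y'-y=a(e+\xi)$ with $\|\xi\|\le16L\nu$. Denote their orbits by $(y_j)$ and $(y_j')$, and put $v_j=y_j'-y_j$. For $j\le t$, induction with \eqref{eq:taylorPhi} gives
\[
\|y_j-x_j\|\le2\nu(2L)^j,\qquad\|v_j\|\le(2L)^j\|v_0\|\le4\nu(2L)^j\le r/2 .
\]
For $j<t$, apply \eqref{eq:taylorPhi} at $y_j$ and then replace $J_j(y_j)$ by $J_j(x_j)$. This gives
\[
\|v_{j+1}-J_j(x_j)v_j\|\le\big(4\rho\|v_j\|+\rho\|y_j-x_j\|\big)\|v_j\|\le18\rho\nu(4L^2)^j\|v_0\| .
\]
Propagating these errors to time $t$ yields
\[
\|v_t-Fv_0\|\le18\rho\nu\|v_0\|\sum_{j<t}L^{t-1-j}(4L^2)^j\le18\rho\nu(4L^2)^t\|v_0\|=18\rho^{-1}L^{-t}\|v_0\| .
\]
Also $\|F\xi\|\le16L^{t+1}\nu=O(\rho^{-1}L^{-t})$. Since $\rho^{-1}\le\eta$ and $\sigma\ge L^{-t}$, we conclude that
\[
v_t=a\sigma\,(u+O(\eta)).
\]

As $\|H(y_t)-H(x_t)\|\le\eta$, it follows that $v_t\in\mathcal C_{y_t}$ and $\|v_t\|\ge\frac12|a|L^{-t}$. Proposition \ref{prop:two}, applied to the orbits of $y$ and $y'$, now gives $|a|\le h$. By Lemma \ref{lem:thin},
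\[
\mu(E_{t,n})\le4\rho^3\sqrt d\,(4L^4)^t(1+\kappa)^{-n/2}.
\]
Finally, $4\sqrt d\le\rho$, since $\rho\ge\max\{d,16\}$.
\end{proof}

\subsection{Iteration complexity}\label{sec:complexity}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Put
\[
\Lambda=\log(\rho/\zeta)\ge1,\qquad A_0=64L^3\gamma^{-1}\log L,\qquad n(t)=\lceil A_0(t+\Lambda)\rceil .
\]
Since $\log(1+\kappa)\ge\kappa/2$ and $L\ge2$,
\[
\tfrac12n(t)\log(1+\kappa)\ge8(t+\Lambda)\log L\ge t\log(8L^4)+\log(2\rho^4/\zeta).
\]
Proposition \ref{prop:linger} therefore gives $\mu(E_{t,n(t)})\le\zeta2^{-t-1}$. With probability at least $1-\zeta$, the initial point lies in none of these sets. We argue deterministically on this event.

Suppose that $\|G(\theta_t)\|\le\eps$ and $\lmin(H(\theta_t))\le-\gamma$. We claim that $\theta_j$ fails to be slow at some time $j$ with $t\le j\le t+n(t)$. Otherwise (A3)(i) applies at all these times, and consecutive Hessians differ by at most $\eta<\gamma/2$. The smallest eigenvalue then cannot cross the gap $(-\gamma,-\eta)$. So $\theta_j\in\mathcal S_j$ throughout, and $\theta_0\in E_{t,n(t)}$, a contradiction.

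Let $j$ be the first such time, and put $t'=j+1$. We call the passage from $t$ to $t'$ an \emph{escape}. By (A1) and the definition of $n(t)$,
\begin{equation}\label{eq:escape}
f(\theta_{t'})<f(\theta_t)-\eps_0^2/L^3,\qquad t'+\Lambda\le(A_0+3)(t+\Lambda)\le A(t+\Lambda),
\end{equation}
where $A=65L^3\gamma^{-1}\log L$.

Now follow the orbit from time zero. By (A3)(i), one of three cases holds at the current time $t$.
\begin{enumerate}
\item[(a)] $\|G(\theta_t)\|>\eps$. We advance to $t+1$. By (A1), $f$ decreases by more than $\eps^2/L^3$, so this case occurs at most $K=L^3\Delta/\eps^2$ times.
\item[(b)] $\|G(\theta_t)\|\le\eps$ and $\lmin(H(\theta_t))\le-\gamma$. We advance to the end of the escape. By \eqref{eq:escape} and monotonicity of $f$, the values at the starts of different escapes differ by more than $\eps_0^2/L^3$. By (A3)(ii), this case occurs at most $k$ times.
\item[(c)] $\theta_t$ is $(\eps,\eta)$-second-order stationary. We stop.
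\end{enumerate}
Let $K'\ge0$ be $K$ minus the number of occurrences of (a) so far. The quantity $t+\Lambda+K'$ starts at $\Lambda+K$. It is unchanged in case (a), and by \eqref{eq:escape} it is multiplied by at most $A$ in case (b). Hence we stop by time $A^k(\Lambda+K)$, which is \eqref{eq:main}.
\end{proof}

\subsection{The lower bound}

The construction uses the mechanism of \cite{Du}: each coordinate contracts while it waits for its predecessor, and must later undo that contraction at a much slower rate.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
Put $b=2\gamma\le1/4$. Choose a smooth even function $c$ that equals $1$ on $[0,1]$, equals $-b$ on $[2,\infty)$, and is nonincreasing in between. We may take its first three derivatives to be bounded by absolute constants. Define
\[
f(x)=\sum_{i=1}^kc(x_{i-1})(1-\cos x_i),\qquad\text{with the convention }c(x_0)=-b .
\]
Then $|f|\le2k$. The Hessian is tridiagonal, and it is bounded and Lipschitz with absolute constants. By Section \ref{sec:GD}, (A1) and (A2) hold for a small absolute $\alpha\le1$ and an absolute $L$. Take
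\[
\eta=\eta_0,\quad r=\eta/L,\quad\eps_0=\eta r,\quad\eps^2=\gamma\eps_0^2/L^3,\quad\rho=\max\{10d,1/r\}.
\]
Let $\Omega$ be the union of the forward images of the initial ball. Then (A0) holds.

\emph{Step 1: the orbit.} By symmetry we may assume that the coordinates are nonnegative. For $i\le k$, the update is
\[
x_i^+=x_i-\alpha c(x_{i-1})\sin x_i-\alpha c'(x_i)(1-\cos x_{i+1}),
\]
where the last term is absent for $i=k$. For small $\alpha$, it preserves $[0,\pi]^k$. Let $a_i$ be the first time at which $x_i>1$, and $a_i'$ the first time at which $x_i\ge2$.

Up to time $a_{i+1}$, each step multiplies $x_{i+1}$ by at most $1+\alpha b$. Before time $a_i$, each step multiplies it by at most $1-\alpha/2$. We claim that $a_{i+1}>a_i'$ whenever $a_i$ is finite, and that $x_i\ge2$ from time $a_i'$ on. By induction, $c(x_{i-1})=-b$ from time $a_i$ on. From then on $x_i^+-x_i\ge\alpha b\sin x_i\ge0$, so $a_i'-a_i\le2/(\alpha b)$. Up to time $a_i'$, the coordinate $x_{i+1}$ is therefore at most $e^2/10<1$. This proves the claim.

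It follows that each $x\in\Omega$ has an index $j\le k+1$ such that $x_i\in[2,\pi]$ for $i<j$, $x_j<2$ if $j\le k$, and $x_i\le1$ for $j<i\le k$.

\emph{Step 2: the landscape.} Suppose that $x\in\Omega$ and $\|\nabla f(x)\|\le\eps_0\le b/2$. For $i\le\min\{j,k\}$ we have $|\partial_if|\ge b\sin x_i$. So $x_j\le\pi/6$ if $j\le k$, and then $\partial_if=\sin x_i$ for $j<i\le k$. Both $c'$ and $c''$ vanish at $x_1,\dots,x_k$. Hence the Hessian is diagonal, with entries $c(x_{i-1})\cos x_i$ for $i\le k$ and zero otherwise. Its only possible negative entry is the $j$th. That entry is present exactly when $j\le k$, and it is then at most $-\gamma$. This proves (A3)(i).

Using $1-|\cos x_i|\le\sin^2x_i$, we also get
\[
|f(x)+2b(j-1)|\le\|\nabla f(x)\|^2/b .
\]
By the choice of $\eps$, this proves (A3)(ii) with $k$ levels. A second-order stationary point must have $j=k+1$, so $\tau\ge a_k$.

\emph{Step 3: the time.} Let $z=\theta_0$. The growth bounds in Step 1 give $a_1\ge\log(1/|z_1|)/(\alpha b)$. For $i<k$, they also give
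\[
1<|z_{i+1}|\exp\big(-\alpha a_i/2+\alpha b\,(a_{i+1}-a_i)\big),
\]
so $a_{i+1}\ge a_i/(4\gamma)$. Therefore $\tau\ge2(4\gamma)^{-k}\log(1/|z_1|)$.

Since $\mathbb Ez_1^2\le1/(100d)$, we have $|z_1|\le1/(2\sqrt d)$ with probability at least $1/2$. The density of $z_1$ is symmetric and unimodal. Hence $|z_1|\le\zeta/\sqrt d$ with probability at least $\zeta$, and on this event $\tau\ge(4\gamma)^{-k}\log(d/\zeta)$.
\end{proof}

\appendix

\section{Auxiliary lemmas}

We use the notation of Corollary \ref{cor:EM} and its proof.

\begin{lemma}[Uniform convergence of the EM derivative]\label{lem:uniform}
For $R,\delta>0$ there are $C,c>0$, depending only on $s,R,\delta$, such that the following holds. If $N\ge Cd$, then with probability at least $1-Ce^{-cN}$,
\[
\sup_{\|x\|\le R}\|J(x)-J_0(x)\|\le\delta .
\]
\end{lemma}

\begin{proof}
Fix $a\in(0,1)$. For $I\subseteq\{1,\dots,N\}$, let $Y_I$ be the matrix with rows $y_i$, $i\in I$. It is the sum of a standard Gaussian matrix and a matrix of operator norm $s\sqrt{|I|}$. The Gaussian part has operator norm greater than $\sqrt{|I|}+\sqrt d+t$ with probability at most $2e^{-c t^2}$ \cite[Sec.\ 7.3]{Ver}. Take a union bound over $I$. If $N\ge d/a$, then with probability at least $1-4e^{-aN}$,
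\[
\|Y_{\{1,\dots,N\}}\|_{\mathrm{op}}^2\le C_sN,\qquad\|Y_I\|_{\mathrm{op}}^2\le C_sNa\log(e/a)\quad\text{for all }|I|\le aN,
\]
where $C_s$ depends only on $s$.

Suppose that $\|x-x'\|\le(a^3/C_s)^{1/2}$. By the first bound, at most $aN$ indices have $|\langle y_i,x-x'\rangle|>a$. The function $\sech^2$ is $1$-Lipschitz and takes values in $[0,1]$. Treating these indices separately gives
\[
\|J(x)-J(x')\|\le2C_s\,a\log(e/a).
\]
Choose $a$ so that this quantity and the corresponding change in $J_0$ are at most $\delta/3$.

The ball of radius $R$ has a net of this spacing with at most $e^{C'd}$ points. At each fixed $x$, the matrix $J(x)$ is the empirical second moment of the sub-Gaussian vectors $y_i\sech\langle y_i,x\rangle$. By Bernstein's inequality on a $1/4$-net of the sphere, it is within $\delta/3$ of $J_0(x)$ except with probability $2\cdot9^de^{-c'N}$. A union bound over the net of the ball completes the proof.
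\end{proof}

\end{document}
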